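\documentclass[letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}

\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Eb}{\mathbb{E}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\NB}{\mathrm{NB}}

\begin{document}

\title{A Short Proof of the Capacity Bounds for\\ Two-Level Private Information Retrieval}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In two-level private information retrieval (PIR), $N$ servers each store $K_2$ messages. The choice among all the messages must be hidden from any $T_2$ servers, and the choice among the first $K_1$ from any $T_1\geq T_2$ servers. Zhou, Tian, Sun, and Plank bounded the capacity of this system from both sides, using two code constructions for the lower bound. We give a short, self-contained proof of their theorem. We regard the answer symbols that involve a given message as an event in a finite probability space. Decodability then follows from independence, and the download cost is read off from the probability of a union, so that no coding parameters need to be enumerated. The resulting scheme attains both of the known rates, and for some parameters it exceeds both.
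\end{abstract}

\section{Introduction}

Private information retrieval (PIR) \cite{chor} allows a user to obtain a message from replicated servers without disclosing which message is wanted. Sun and Jafar determined its capacity, first for non-colluding servers \cite{sj1} and then when any $T$ servers may collude \cite{sj2}. Two later lines of work are relevant here.
\begin{enumerate}
\item Simpler codes: For non-colluding servers, Tian, Sun, and Chen \cite{tsc} replaced the layered code of \cite{sj1} by one random sum per server, whose download is saved when the sum is empty. For colluding servers, the message length was reduced in \cite{zx}, and capacity-achieving codes were derived from one-shot schemes in \cite{lift}.
\item Heterogeneous systems: The model has been extended to arbitrary colluding sets \cite{yao}, to unequal message lengths under collusion \cite{sem}, and to server-dependent privacy sets in non-colluding graph-based storage \cite{arb}. Zhou, Tian, Sun, and Plank \cite{ztsp} introduced the two-level system, in which some messages are protected against larger coalitions than the others.
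\end{enumerate}

Our subject is the main theorem of \cite{ztsp}, for which the original proof is the only one we know. Nearly all of the work in that proof concerns the lower bound. Its non-uniform successive cancellation (NS) scheme assigns five parameters to every subset of the messages, and a separate lemma checks their consistency through six binomial summations. Its non-uniform block cancellation (NB) scheme is a further construction, assembled from stacked NS codes and pure-interference tables. Each of the two rates requires its own count.

We avoid these calculations by specifying only which answer symbols involve each message. These sets are taken to be independent events, except that those of the less protected messages are intersected with one common event, which we call the \emph{gate}. One cancellation lemma and one formula for the download cost then suffice, and the two lower bounds correspond to two placements of the gate.

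Several ingredients are not new. Random invertible precoding, MDS coding of the interference, and the converse recursion are due to \cite{sj2}; our converse is a condensed form of the one in \cite{ztsp}. The view of the saving in download as the probability of an empty sum comes from \cite{tsc}. One placement of the gate reproduces the NS code up to the message length, and the other uses the NB idea of cancelling the less protected messages first. Our contribution is the description by events and the gate, together with the shorter proof and the better rate that result.

\bigskip
\noindent\textbf{Notations: }The set $\{i,\ldots,j\}$ is written $i:j$, and is empty if $i>j$. A set used as a subscript selects a subvector. The complement of an event $E$ is $E^c$, and $X\sim Y$ means equality in distribution.

\section{Problem Formulation}

We use the model of \cite{ztsp}. Each of $N$ servers stores the messages $W_{1:K_2}$, which are independent and uniform on $\Fb_q^L$. The field is sufficiently large, a scheme may choose $L$, and entropies are in $q$-ary units. To retrieve $W_{k^*}$, the user draws queries $Q^{[k^*]}_{1:N}$ independently of the messages. Server $n$ returns an answer $A^{[k^*]}_n$, which is a fixed function of its query and the messages, and whose length $\ell_n^{[k^*]}$ in symbols is determined by the query. The queries and answers together must determine $W_{k^*}$ without error.

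\begin{definition}[Privacy level \cite{ztsp}]
The messages $W_\Sc$ have privacy level $T$ if $Q^{[k]}_\Tc\sim Q^{[k']}_\Tc$ for all $k,k'\in\Sc$ and every set $\Tc$ of $T$ servers.
\end{definition}

Let $1\leq T_2\leq T_1\leq N$ and $1\leq K_1\leq K_2$. The $(N,T_1:K_1,T_2:K_2)$ system requires privacy level $T_1$ for $W_{1:K_1}$ and privacy level $T_2$ for $W_{1:K_2}$. The download cost of a scheme is $D=\frac1L\sum_{n}\Eb[\ell_n^{[k^*]}]$, which by privacy does not depend on $k^*$. Its rate is $1/D$, and the capacity $C$ is the supremum of the rates.

\section{Main Result}

Write $t_1=T_1/N$ and $t_2=T_2/N$, and define
\begin{align}
D_1\triangleq\sum_{i=0}^{K_1-1}t_1^i,\qquad D_2\triangleq\sum_{i=0}^{K_2-K_1-1}t_2^i,\qquad \rho\triangleq\min\left(t_1^{K_1},t_2\right).
\end{align}
In the notation of \cite{ztsp}, $D_1=D_N^*(K_1,T_1)$ and $D_2=D_N^*(K_2-K_1,T_2)$.

\begin{theorem}[{\cite[Theorem 1]{ztsp}}]\label{thm:main}
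For the $(N,T_1:K_1,T_2:K_2)$ system, $\max(R_\NS,R_\NB)\leq C\leq\overline R$, where
\begin{align}
\overline R&=\left(D_1+t_2t_1^{K_1-1}D_2\right)^{-1},\\
R_\NS&=\left(D_1+t_1^{K_1}D_2\right)^{-1},\\
R_\NB&=\big(\max(D_1+t_2D_2,\;D_2+t_2D_1)\big)^{-1}.
\end{align}
\end{theorem}

We prove the upper bound in Section \ref{sec:upper}. Since $D_1+\rho D_2$ is at most $R_\NS^{-1}$ and at most $R_\NB^{-1}$, the lower bound follows from the next proposition, which we prove in Section \ref{sec:scheme}.

\begin{prop}\label{prop:lower}
The $(N,T_1:K_1,T_2:K_2)$ system has a scheme with download cost $D_1+\rho D_2$.
\end{prop}

The proposition goes beyond the theorem in two respects.
\begin{enumerate}
\item Its rate is strictly larger than $\max(R_\NS,R_\NB)$ when $t_2<t_1^{K_1}$ and $D_1<D_2$. For the $(4,3:2,2:6)$ system, the lower bound rises from $4/11$ to $16/43$.
\item When $T_1=N$, its rate equals $\overline R$. Hence $C=(K_1+t_2D_2)^{-1}$ in this case, for all $K_1$ and $K_2$.
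\end{enumerate}

\section{A Gentle Start}

This section illustrates the idea and is not used in the proofs.

\subsection{One privacy level}

Give every server the same list of \emph{slots}. In each slot, the server returns a sum of coded symbols from some of the messages. Group the slots according to the undesired messages they contain, and in each group encode these messages across the servers with a common MDS code of rate $t=T/N$, as in \cite{sj2}. At this rate, any $T$ servers see no linear dependence among their symbols. The interference in a group can be removed as soon as a fraction $t$ of its slots is free of the desired message.

This condition holds for every desired message if each of the $K$ messages is absent from a random slot independently with probability $t$. A fraction $1-t^K$ of the slots is then nonempty, and a fraction $1-t$ carries the desired message. The download cost is $(1-t^K)/(1-t)$, the optimal value found in \cite{sj2}.

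\subsection{Two privacy levels}

With two levels, the natural absence probabilities are $t_1$ and $t_2$. The less protected messages would then occupy more slots than the others, although all messages have the same length. The gate corrects this by confining them to a part of the list. Table \ref{tbl:example} shows the outcome for the $(3,2:2,1:3)$ system, where $a,b,c$ stand for coded symbols of $W_1,W_2,W_3$.

\begin{table}[ht]
\centering
\caption{Nonempty slots at each server in the $(3,2:2,1:3)$ system}\label{tbl:example}
\smallskip
\begin{tabular}{|c||c|c|c|c|c|c|}\hline
Form of the sum & $a$ & $b$ & $c$ & $a+b$ & $a+c$ & $a+b+c$\\\hline
Number of slots & 2 & 6 & 3 & 1 & 4 & 2\\\hline
\end{tabular}
\end{table}

If $W_3$ is desired, each of the interference forms $a$, $b$, and $a+b$ is free of $c$ in at least a third of its slots, so codes of rate $1/3$ can be used. If $W_1$ or $W_2$ is desired, the user first removes $c$, which is alone in $3$ of its $9$ slots. Two servers can detect the rate-$1/3$ code used for $c$, but this code is the same for both requests. Afterwards, each of $a$ and $b$ is alone in $6$ of its $9$ slots, which permits a code of rate $2/3$. The download cost is $18/9=2$.

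\section{Capacity Upper Bound}\label{sec:upper}

Fix a scheme, and let $h_k=H(A^{[k]}_{1:N}\mid Q^{[k]}_{1:N},W_{1:k-1})$. Since $W_k$ is recoverable,
\begin{align}
h_k=L+H(A^{[k]}_{1:N}\mid Q^{[k]}_{1:N},W_{1:k}).\label{eqn:recover}
\end{align}

\begin{lemma}\label{lem:step}
If $W_{\{k,k+1\}}$ have privacy level $T$, then $h_k\geq L+\frac TN h_{k+1}$.
\end{lemma}

\begin{proof}
Expand $h_{k+1}$ by the chain rule, always taking next the answer with the largest conditional entropy. Conditioning cannot increase entropy, so the $N$ terms are non-increasing. The set $\Tc$ of the first $T$ servers therefore satisfies
\begin{align}
H(A^{[k+1]}_\Tc\mid Q^{[k+1]}_{1:N},W_{1:k})\geq\tfrac TN h_{k+1}.
\end{align}
Because the queries are independent of the messages, the left side is the expectation of a fixed function of $Q_\Tc^{[k+1]}$. By privacy, it is unchanged when the superscript $[k+1]$ is replaced by $[k]$. It is thus at most the last term of \eqref{eqn:recover}.
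\end{proof}

We have $h_{K_2}=L$. Lemma \ref{lem:step} with $T=T_2$, for $k\geq K_1$, gives $h_{K_1}\geq(1+t_2D_2)L$. Applying it with $T=T_1$, for $k<K_1$, then gives
\begin{align}
DL\geq h_1\geq\left(D_1+t_2t_1^{K_1-1}D_2\right)L.
\end{align}
Hence $C\leq\overline R$. \qed

\section{The Gated Cancellation Scheme}\label{sec:scheme}

We now prove Proposition \ref{prop:lower}. We assume $T_1<N$ until Section \ref{sec:boundary}.

\subsection{Specifying the slots}

Let $\gamma=(1-t_1)/(1-t_2)\in(0,1]$. We define events $E_{1:K_2}$ in three steps.
\begin{enumerate}
\item Let $E_1,\ldots,E_{K_1}$ be independent events of probability $1-t_1$. Let $Z$ be the event that none of them occurs, so that $P(Z)=t_1^{K_1}$.
\item Choose an event $\Gamma$, the gate, with
\begin{align}
P(\Gamma)=\gamma,\qquad P(Z\mid\Gamma)=\rho,\label{eqn:gate}
\end{align}
as follows.
\begin{itemize}
\item Case A ($t_1^{K_1}\leq t_2$): take $\Gamma$ of probability $\gamma$, independent of $E_{1:K_1}$.
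\item Case B ($t_2<t_1^{K_1}$): take the union of $E_1$, which has probability $(1-t_2)\gamma$, and a part of $Z$ of probability $t_2\gamma$. This is possible since $t_2\gamma<P(Z)$.
\end{itemize}
\item For $k>K_1$, let $E_k=\Gamma\cap F_k$, where the events $F_k$ have probability $1-t_2$, are mutually independent, and are jointly independent of $(E_{1:K_1},\Gamma)$.
\end{enumerate}
All the joint probabilities are rational, so these events can be realized as subsets of a finite set $\Omega$ with the uniform distribution. The elements of $\Omega$ are the slots. The subsets are fixed and public, and $P$ merely measures proportions of slots.

Every $E_k$ has probability $1-t_1$. We may therefore set $L=N|E_k|$, and we take $q\geq L$.

\subsection{Specifying the encoders}

The \emph{positions} of a set $B\subseteq\Omega$ are the pairs $(n,\omega)$ of a server $n$ and a slot $\omega\in B$. An \emph{encoder} for message $k$ is an $L\times L$ matrix $G_k$ whose rows are indexed by the positions of $E_k$. We call it \emph{$T$-independent} if the rows belonging to any $T$ servers are linearly independent. A vector $G_kx_k$ is always extended by zeros to all the positions of $\Omega$.

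For $\Ic\subseteq1:K_2$, partition $\bigcup_{k\in\Ic}E_k$ into \emph{$\Ic$-cells}, where two slots share a cell if they lie in exactly the same sets $E_k$, $k\in\Ic$.

\begin{lemma}\label{lem:cancel}
For each $\Ic\subseteq1:K_2$ and $T\in1:N$, there are $T$-independent encoders $(G_k)_{k\in\Ic}$ with the following property. If $U\subseteq\Omega$ satisfies $P(U\mid B)\geq T/N$ for every $\Ic$-cell $B$, then any sum $\sum_{k\in\Ic}G_kx_k$ is determined by its entries at the positions of $U$.
\end{lemma}

\begin{proof}
For each cell $B$, fix an $N|B|\times T|B|$ Vandermonde matrix $V_B$ with distinct evaluation points, and index its rows by the positions of $B$. Any $T|B|$ of its rows form an invertible matrix. For $k\in\Ic$, the set $E_k$ is a union of cells. Let $G_k$ be block diagonal with the blocks $V_B$, $B\subseteq E_k$, padded with zero columns to width $L$. Any $T$ servers hold $T|B|$ rows of the block $V_B$, so $G_k$ is $T$-independent.

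On the positions of a cell $B$, every summand lies in the column space of $V_B$, and hence so does the sum. There the sum is determined by its $N|U\cap B|\geq T|B|$ known entries. Outside the cells it is zero.
\end{proof}

We fix one such family of encoders for each pair $(\Ic,T)$.

\subsection{Encoding, decoding, privacy, and performance}

\noindent\textbf{Encoding:} To retrieve $W_{k^*}$, let $G_{k^*}$ be the identity matrix. The other messages use the encoders of Lemma \ref{lem:cancel} for the pair or pairs $(\Ic,T)$ listed in Table \ref{tbl:rules}. The user draws independent matrices $S_{1:K_2}$, each uniform over the invertible $L\times L$ matrices, and sends every server its own rows of $G_kS_k$ for all $k$. Server $n$ returns the entries of
\begin{align}
Y=\sum_{k=1}^{K_2}G_kS_kW_k
\end{align}
at the positions $(n,\omega)$ with $\omega\in\bigcup_kE_k$. All other entries of $Y$ are zero, so the user learns $Y$.

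\begin{table}[ht]
\centering
\caption{Encoders of the undesired messages, in the order of cancellation}\label{tbl:rules}
\smallskip
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l||c|c|c|c|}\hline
Desired message & Row & $\Ic$ & $T$ & $U$\\\hline
$k^*>K_1$ & 1 & $(1:K_2)\setminus\{k^*\}$ & $T_2$ & $F_{k^*}^c$\\\hline
$k^*\leq K_1$, Case A & 2 & $(1:K_2)\setminus\{k^*\}$ & $T_1$ & $E_{k^*}^c$\\\hline
$k^*\leq K_1$, Case B & 3 & $K_1+1:K_2$ & $T_2$ & $Z$\\
 & 4 & $(1:K_1)\setminus\{k^*\}$ & $T_1$ & $E_{k^*}^c$\\\hline
\end{tabular}
\end{table}

\vspace{0.2cm}
\noindent\textbf{Decoding and correctness:} In every row of the table, $P(U\mid B)=T/N$ for all $\Ic$-cells $B$. In rows 1, 2, and 4, this is because $U$ has probability $T/N$ and is independent of $(E_k)_{k\in\Ic}$. In row 3, a cell is the intersection of $\Gamma$ with an event determined by the $F_k$, so $P(Z\mid B)=P(Z\mid\Gamma)=t_2$ by \eqref{eqn:gate}.

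The user processes the applicable rows in order. At each row, every message outside $\Ic$ has either been removed already or is absent from the slots of $U$. The user thus knows $\sum_{k\in\Ic}G_kS_kW_k$ at the positions of $U$, recovers this sum by Lemma \ref{lem:cancel}, and subtracts it. What finally remains is $S_{k^*}W_{k^*}$, which gives $W_{k^*}$ since the queries contain $S_{k^*}$.

\vspace{0.2cm}
\noindent\textbf{Privacy:} A set $\Tc$ of servers sees the matrices $G_k^\Tc S_k$, where $G_k^\Tc$ consists of its rows of $G_k$. These matrices are independent across $k$, so two requests can be compared one message at a time. If two matrices $G,G'$ of the same size have full row rank, then $G'=GM$ for an invertible $M$, and hence $G'S_k=G(MS_k)\sim GS_k$. Thus all $T$-independent encoders of a message give any $T$ servers the same distribution.

Every encoder that we use is $T_2$-independent, so $W_{1:K_2}$ have privacy level $T_2$. When $k^*\leq K_1$, every encoder is $T_1$-independent, except possibly those of row 3, and those are the same for all $k^*\leq K_1$. So $W_{1:K_1}$ have privacy level $T_1$.

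\vspace{0.2cm}
\noindent\textbf{Performance:} A slot is downloaded exactly when it lies outside $Z$, or lies in $Z\cap\Gamma$ and in some $F_k$. By \eqref{eqn:gate},
\begin{align}
D=\frac{P\left(\bigcup_kE_k\right)}{P(E_1)}=\frac{\left(1-t_1^{K_1}\right)+\rho\gamma\left(1-t_2^{K_2-K_1}\right)}{1-t_1}=D_1+\rho D_2.
\end{align}

\subsection{The case $T_1=N$}\label{sec:boundary}

Here $D_1=K_1$ and $\rho=t_2$. If $T_2=N$, download all the messages, at cost $K_2=D_1+\rho D_2$. Otherwise, always download $W_{2:K_1}$ in full from the first server. On the remaining messages $W_1,W_{K_1+1:K_2}$, run the scheme above for the $(N,T_2:1,T_2:K_2-K_1+1)$ system, requesting $W_1$ if $k^*\leq K_1$ and $W_{k^*}$ otherwise. All the messages have privacy level $T_2$, and the queries to all $N$ servers have the same distribution for every $k^*\leq K_1$. The cost is $(K_1-1)+(1+t_2D_2)=D_1+\rho D_2$.

This completes the proofs of Proposition \ref{prop:lower} and Theorem \ref{thm:main}. \qed

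\section{Conclusion}

We have proved the two-level PIR capacity bounds of \cite{ztsp} for all parameters, with independence of events taking the place of the enumeration of coding parameters. The same argument removes the second term from the maximum in $R_\NB$. We have not tried to minimize the message length or the field size. The optimal download cost lies between $D_1+t_2t_1^{K_1-1}D_2$ and $D_1+\min(t_1^{K_1},t_2)D_2$. The first of these is not always attainable, as shown in \cite{ztsp}, and to our knowledge the exact value remains open in general.

\begin{thebibliography}{10}

\bibitem{chor}
B.~Chor, O.~Goldreich, E.~Kushilevitz, and M.~Sudan, ``Private information retrieval,'' \emph{Journal of the ACM}, vol.~45, no.~6, 1998.

\bibitem{sj1}
H.~Sun and S.~A. Jafar, ``The capacity of private information retrieval,'' \emph{IEEE Transactions on Information Theory}, vol.~63, no.~7, 2017.

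\bibitem{sj2}
H.~Sun and S.~A. Jafar, ``The capacity of robust private information retrieval with colluding databases,'' \emph{IEEE Transactions on Information Theory}, vol.~64, no.~4, 2018.

\bibitem{tsc}
C.~Tian, H.~Sun, and J.~Chen, ``Capacity-achieving private information retrieval codes with optimal message size and upload cost,'' \emph{IEEE Transactions on Information Theory}, vol.~65, no.~11, 2019.

\bibitem{zx}
Z.~Zhang and J.~Xu, ``Capacity-achieving PIR schemes with optimal sub-packetization,'' arXiv:1710.11370, 2017.

\bibitem{lift}
R.~G.~L. D'Oliveira and S.~El~Rouayheb, ``One-shot PIR: Refinement and lifting,'' arXiv:1810.05719, 2018.

\bibitem{yao}
X.~Yao, N.~Liu, and W.~Kang, ``The capacity of private information retrieval under arbitrary collusion patterns,'' arXiv:2001.03843, 2020.

\bibitem{sem}
M.~Nomeir, A.~Aytekin, and S.~Ulukus, ``The capacity of semantic private information retrieval with colluding servers,'' arXiv:2507.15818, 2025.

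\bibitem{arb}
M.~Nomeir, S.~Meel, and S.~Ulukus, ``Private information retrieval with arbitrary privacy requirements: Introduction and capacity results,'' arXiv:2609.15875, 2026.

\bibitem{ztsp}
R.~Zhou, C.~Tian, H.~Sun, and J.~S. Plank, ``Two-level private information retrieval,'' arXiv:2101.04821, 2021. Conference version in \emph{Proc. IEEE International Symposium on Information Theory (ISIT)}, 2021. Our comparisons refer to the arXiv version.

\end{thebibliography}

\end{document}
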